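\documentclass[leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathtt g}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\title{Global existence and asymptotic stability for the Boussinesq-Abbott system with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lannes and Rigal proved that the Boussinesq-Abbott system on an interval is locally well posed under general nonlinear boundary conditions, and asked whether its solutions can forget their initial data. Over a flat bottom, we prove that dissipative boundary conditions, such as the incoming Riemann invariants, give global solutions that converge to rest in $H^2\times H^3$, provided that the data are small and the boundary data are integrable in time. We then show that flatness and the decay of the boundary data are both needed. Over any non-flat bottom, and whatever the boundary conditions, a small solution attracts only a meagre set of data in the Lipschitz norm. Over a flat bottom, an arbitrarily small periodic forcing can have the same effect in a weaker norm. In particular, with the incoming Riemann invariants, the rest state is asymptotically stable in $H^2\times H^3$ if and only if the bottom is flat.
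\end{abstract}

\section{Introduction}

\subsection{Motivation and objectives}

A model of a stretch of coastal water is usually fed with measurements taken at its two ends, while the state of the sea in between is unknown when the computation starts. One therefore wants its solutions to exist for all times and to lose the memory of their initial state. We study these two properties for the Boussinesq-Abbott system
\begin{equation}\label{BA}
\begin{cases}
\partial_t\zeta+\partial_xq=0,\\
(1+h_b\mathcal T_b)\partial_tq+\partial_x(q^2/h)+\g h\,\partial_x\zeta=0,
\end{cases}
\qquad t>0,\quad x\in(0,\ell).
\end{equation}
The unknown $U=(\zeta,q)$ consists of the surface elevation and the discharge. The bottom profile $b$ is smooth on $[0,\ell]$, the depth at rest $h_b=h_0-b$ is positive there, $h=h_b+\zeta$, and
\[
\mathcal T_bv=-\frac1{3h_b}\partial_x\Big(h_b^3\,\partial_x\frac v{h_b}\Big)+\frac12b''v .
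\]
At each endpoint a function of the unknowns is prescribed:
\begin{equation}\label{BC}
\xi_j\big(U(t,j)\big)=g_j(t),\qquad j\in\{0,\ell\}.
\end{equation}
We write $\HH^n=H^n(0,\ell)\times H^{n+1}(0,\ell)$, so that $\HH^0$ is the energy space.

\subsection{Earlier work and contribution}

Lannes and Weynans \cite{LW} solved \eqref{BA} locally in time on a flat half-line with prescribed elevation, by turning it into an ODE in a Banach space. The same structure was used for wave-structure interactions in \cite{BLM,BL} and, recently, in \cite{BCM}. The nonlinear existence results of these papers hold on finite time intervals, and the return to equilibrium is established for linearized equations.

Our starting point is the main theorem of Lannes and Rigal \cite[Theorem 3.8]{LR}. It gives a local solution of \eqref{BA}--\eqref{BC} in $\HH^n$, $n\ge1$, under structural assumptions on the $\xi_j$ and the condition
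\begin{equation}\label{LRcond}
1+\tfrac14(b')^2+\tfrac16h_bb''>0 .
\end{equation}
In \cite[\S3.5]{LR}, a solution is called asymptotically stable if solutions with the same boundary data and other initial data approach it as $t\to\infty$. It is shown there that this fails for the linearized flat system when $\zeta$ is imposed at both ends. The general question is left open, with simulations in favour of the incoming Riemann invariants, which are known to stabilize the rest state of the shallow water equations \cite{BC}.

The linearization of \eqref{BA} over a flat bottom is also that of the improved Boussinesq equation. Cerpa and Cr\'epeau \cite{CC} proved that it is approximately but not spectrally controllable from the boundary. Maul\'en and Mu\~noz \cite{MM} proved local energy decay on the line for those solutions of the nonlinear improved Boussinesq equation that remain bounded in $H^1\times H^2$. We are not aware of an earlier global existence or nonlinear stability theorem for \eqref{BA}--\eqref{BC}.

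We prove the following results.
\begin{itemize}
\item Condition \eqref{LRcond} is not needed for local well-posedness unless the elevation is imposed, and in that case it can be replaced by an optimal condition (Proposition \ref{local}).
\item Over a flat bottom, dissipative boundary conditions give global existence and convergence to rest in $\HH^2$, for small initial data and small integrable boundary data (Theorem \ref{global}). One dissipative endpoint is enough, as was observed numerically in \cite{LR}.
\item Over every non-flat bottom, no small solution is asymptotically stable in the Lipschitz norm, whatever the boundary conditions and the Sobolev regularity of the perturbations (Theorem \ref{topo}). The linearized system does not even decay in the energy norm (Proposition \ref{lintopo}).
\item Over a flat bottom, there are arbitrarily small time-periodic solutions that none of our boundary conditions makes asymptotically stable (Theorem \ref{periodic}).
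\end{itemize}

The following heuristic picture guides the proofs. Short waves hardly travel; they oscillate in place with a frequency close to
\[
\Omega(x)=\sqrt{3\g/h_b(x)} .
\]
If $\Omega$ is constant, the boundary damps the wave number $k$ in a time of order $k^4$. For data in $H^2$, this is also the time in which cubic interactions become effective, so that we need an estimate with no loss of derivatives. We obtain it from the convexity argument behind the $L^4$ inequalities of Zygmund \cite{Z} and Bourgain \cite{B}, in a space modelled on those of Herr, Tataru and Tzvetkov \cite{HTT}. Quadratic terms are removed by a splitting in time frequency, which plays the role of a normal form \cite{S}. If $\Omega$ is not constant, neighbouring points fall out of phase and the slope grows. We detect this with the two virial functionals of \cite{MM}, applied to high frequencies only, in the spirit of the radial estimates for operators of order zero \cite{DZ}.

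\subsection{Organization of the paper}

Section \ref{sec2} contains the local theory. Global existence and asymptotic stability over a flat bottom are proved in Section \ref{sec3}. The negative results are proved in Section \ref{sec4}, and Section \ref{sec5} lists what remains open.

\section{The initial boundary value problem}\label{sec2}

We state our assumptions in \S\ref{s21} and construct the flow in \S\ref{s22}. The reduction to an ODE is a variant of the one in \cite{LW,LR}.

\subsection{Notations and assumptions}\label{s21}

After division by $h_b$, the second equation of \eqref{BA} reads
\begin{equation}\label{mom}
L\partial_tq+\g\partial_x\zeta+h_b^{-1}\partial_xN=0,\qquad N=\frac\g2\zeta^2+\frac{q^2}h,
\end{equation}
where
\[
Lv=-\tfrac13(h_bv')'+Vv,\qquad V=h_b^{-1}\big(1+\tfrac13(b')^2\big)+\tfrac16b''.
\]

\begin{assumption}\label{A1}
{\bf i.} For $j=0,\ell$, one has $g_j\in C^\infty(\R^+)$ and $\xi_j$ is smooth on an open set $\mathcal U_j\subset\R^2$. Either $\partial_q\xi_j$ does not vanish on $\mathcal U_j$, or $\xi_j=\zeta$; in the latter case we call $j$ an \emph{elevation endpoint}.\\
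{\bf ii.} If $Lv=0$, with $v'(j)=0$ at the elevation endpoints and $v(j)=0$ at the others, then $v=0$.
\end{assumption}

\begin{remark}\label{remA}
Up to a change of $g_j$, the first point covers the boundary conditions of \cite{LR}. The second holds whenever $V>0$, hence under \eqref{LRcond}. If there is no elevation endpoint it holds for every bottom, because for $v\in H^1_0$
\[
\langle Lv,v\rangle=\int_0^\ell\frac{v^2}{h_b}+\frac13\int_0^\ell\Big(h_b(v')^2-b'vv'+\frac{(b')^2}{h_b}v^2\Big)\ge\int_0^\ell\frac{v^2}{h_b}.
\]
\end{remark}

For $n\ge1$, let $\mathcal O^n$ be the open set of all $U\in\HH^n$ such that $\min h>0$ and $U(j)\in\mathcal U_j$. Let $\cM^n_t$ be the set of those $U\in\mathcal O^n$ that are compatible with the boundary data at time $t$: this means that $\xi_j(U(j))=g_j(t)$ and, at the elevation endpoints, $-\partial_xq(j)=\dot g_j(t)$. Being closed in $\mathcal O^n$, it is a Baire space.

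\subsection{Local well-posedness}\label{s22}

\begin{proposition}\label{local}
Under Assumption \ref{A1}, let $n\ge1$ and $U^{\rm in}\in\cM^n_0$. Then \eqref{BA}--\eqref{BC} has a unique maximal solution $U\in C^\infty([0,T^*);\mathcal O^n)$ with $U(0)=U^{\rm in}$, and $T^*$ does not depend on $n$. For every $T\ge0$, the map $U^{\rm in}\mapsto U(T)$ is a homeomorphism from the open subset $\{T^*>T\}$ of $\cM_0^n$ onto an open subset of $\cM^n_T$.
\end{proposition}

\begin{proof}
If $U$ is a solution, then $v=\partial_tq$ solves $Lv=-\g\partial_x\zeta-h_b^{-1}\partial_xN$, with
\[
v'(j)=-\ddot g_j\quad\text{at the elevation endpoints},\qquad
v(j)=\frac{\dot g_j+\partial_\zeta\xi_j\,\partial_xq(j)}{\partial_q\xi_j}\quad\text{at the others}.
\]
By the Fredholm alternative, this determines $v\in H^{n+1}$ as a smooth function of $(t,U)\in\R^+\times\mathcal O^n$. Thus $U$ solves the smooth ODE $\dot U=(-\partial_xq,v(t,U))$. Conversely, a solution of this ODE solves \eqref{BA}, and $\xi_j(U(t,j))-g_j(t)$ is affine in $t$ at the elevation endpoints and constant at the others. The compatibility conditions are therefore propagated in both directions of time, and the Cauchy-Lipschitz theorem gives the solution and the homeomorphism. Finally, Moser's inequality gives $\|\dot U\|_{\HH^n}\lesssim1+\|U\|_{\HH^n}$ as long as $(t,U)$ stays in a compact subset of $\R^+\times\mathcal O^1$, so $T^*$ does not depend on $n$.
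\end{proof}

\begin{remark}
The second point of Assumption \ref{A1} is necessary. If some $v_0\ne0$ violates it, then testing \eqref{mom} with $v_0$ shows that $\int_0^\ell\big(\g v_0'\zeta+(v_0/h_b)'N\big)$ is determined by the boundary data and the traces of $U$ and $\partial_xq$. This integral can be changed by arbitrarily small perturbations of $U$ supported in $(0,\ell)$: otherwise $v_0'=(v_0/h_b)'=0$, and then $Lv_0=v_0/h_b\neq0$. A dense set of compatible data thus has no solution.
\end{remark}

\section{Global existence and asymptotic stability over a flat bottom}\label{sec3}

The boundary conditions are described in \S\ref{s31}. We introduce our function spaces and prove a bilinear estimate in \S\ref{s32}, and we solve the linear problem in these spaces in \S\ref{s33}. The main theorem is stated and proved in \S\ref{s34}.

\subsection{Dissipative boundary conditions}\label{s31}

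We set $n_0=-1$ and $n_\ell=1$.

\begin{assumption}\label{A2}
One has $b=0$ and Assumption \ref{A1} holds. Moreover $(0,0)\in\mathcal U_j$, $\xi_j(0,0)=0$, $\partial_\zeta\xi_j(0,0)\ne0$, and the numbers $\alpha_j=-n_j(\partial_q\xi_j/\partial_\zeta\xi_j)(0,0)$ satisfy
\[
\alpha_0\ge0,\qquad\alpha_\ell\ge0,\qquad\alpha_0+\alpha_\ell>0 .
\]
\end{assumption}

\begin{example}\label{riem}
The incoming Riemann invariants, normalized so as to vanish at rest, are
\[
\xi_j=q/h-2n_j\big(\sqrt{\g h}-\sqrt{\g h_b(j)}\big).
\]
By Remark \ref{remA} they satisfy Assumption \ref{A1} for every bottom. If $b=0$, they satisfy Assumption \ref{A2} with $\alpha_j=(\g h_0)^{-1/2}$. One of the two may be replaced by $\xi_j=\zeta$, for which $\alpha_j=0$.
\end{example}

We measure $\zeta,q,x,t$ in units of $h_0$, $h_0\sqrt{\g h_0}$, $h_0/\sqrt3$, $\sqrt{h_0/(3\g)}$, and keep the same notations. The problem becomes
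\begin{equation}\label{lin}
\partial_t\zeta+\partial_xq=0,\qquad
\partial_tq+\partial_x(\partial_t^2\zeta+\zeta+F)=0,\qquad
(\zeta-n_j\alpha_jq)_{|x=j}=G_j,
\end{equation}
with
\begin{equation}\label{src}
F=N(U)=\frac{\zeta^2}2+\frac{q^2}{1+\zeta},\qquad G_j=c_jg_j+\Gamma_j(U(\cdot,j)).
\end{equation}
Here $c_j$ is a constant, $\Gamma_j(U)=O(|U|^2)$, and $\Gamma_j=0$ if $\alpha_j=0$. In this section, implicit constants depend only on $\ell$ and on the $\xi_j$.

\subsection{Function spaces and a bilinear estimate}\label{s32}

Functions are defined on $\R\times(0,\ell)$. We write $L^pH^n$ for $L^p(\R;H^n(0,\ell))$, and so on; a hat denotes the Fourier transform in time. For $k\in\mathbb K=\frac\pi\ell\{1,2,\dots\}$, let $e_k=\sqrt{2/\ell}\,\sin kx$, $v_k=\int_0^\ell ve_k$, and
\[
\omega_k=1-\frac1{2k^2},\qquad\gamma_k=k^{-4},\qquad d_k(\tau)=\gamma_k+|\tau-\omega_k|,\qquad m_k(\tau)^2=\gamma_k^{1/5}d_k(\tau)^{4/5}.
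\]
Note that $\gamma_k\le m_k^2\le d_k$. For $a:\R\to\mathbb C$ we set
\[
[a]=\sup_{s>0}s^{-1/2}\|a(\cdot+s)-a\|_{L^2},\qquad
\mathsf n_k(a)=\|a\|_{L^\infty}+\gamma_k^{1/2}\|a\|_{L^2}+[a],
\]
and we define
\[
\|v\|_\cZ^2=\sum_{k\in\mathbb K}\mathsf n_k(e^{-i\omega_kt}v_k)^2,\qquad
\|f\|_{\cZ'}=\sup_{\|z\|_\cZ\le1}\iint|f|\,|z| .
\]
Then $\cZ\subset L^\infty L^2$ and $L^1L^2\subset\cZ'$. Uniformly in $\gamma>0$, one has
\begin{equation}\label{besov}
\gamma^{1/2}\|a\|_{L^2}+[a]\approx\sup_{\lambda\ge\gamma}\lambda^{1/2}\|\hat a\|_{L^2(\gamma+|\tau|\ge\lambda)}
\gtrsim\Big(\int\gamma^{1/5}(\gamma+|\tau|)^{4/5}|\hat a|^2\Big)^{1/2}.
\end{equation}
Indeed, the mean of $|e^{is\tau}-1|^2$ over $0<s<2/\lambda$ is bounded below for $|\tau|\ge\lambda$, which bounds the middle term by the left one. The two other bounds follow by summing over dyadic shells.

\begin{lemma}\label{Zlem}
{\bf i.} One has $\sum_k\|m_k\hat v_k\|_{L^2}^2\lesssim\|v\|_\cZ^2\lesssim\sum_k\|(d_k/m_k)\hat v_k\|^2_{L^2}$.\\
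{\bf ii.} If $f\in L^2L^2$ and $\hat v_k=\hat f_k/(\gamma_k+i(\tau-\omega_k))$ for all $k$, then $\|v\|_\cZ\lesssim\|f\|_{\cZ'}$.
\end{lemma}

\begin{proof}
The first point follows from \eqref{besov}, from $(d_k/m_k)^2\ge d_k$ and, for the $L^\infty$ norms, from $\int(m_k/d_k)^2d\tau=10$.

For the second, let $a=e^{-i\omega_kt}v_k$ and $\tilde f=e^{-i\omega_kt}f_k$. Then $a(t_0)=\int\tilde f\bar z$ with $z=1_{t<t_0}e^{\gamma_k(t-t_0)}$. By duality, $\lambda^{1/2}\|\hat a\|_{L^2(\gamma_k+|\tau|\ge\lambda)}$ is also of the form $\int\tilde f\bar z$, now with
\[
|\hat z|\lesssim\lambda^{1/2}(\gamma_k+|\tau|)^{-1}1_{\gamma_k+|\tau|\ge\lambda}\,|\varphi|,\qquad\|\varphi\|_{L^2}\le1 .
\]
In both cases \eqref{besov} gives $\mathsf n_k(z)\lesssim1$ (in the second, $\|\hat z\|_{L^1}\lesssim1$). Hence there is $z^{(k)}$ with $\mathsf n_k(z^{(k)})\le1$ and $\int\tilde f\,\overline{z^{(k)}}\gtrsim\mathsf n_k(a)$. We conclude by testing $f$ against the finite sums $\sum_kc_ke^{i\omega_kt}z^{(k)}e_k$, with $c_k\ge0$ and $\sum c_k^2\le1$.
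\end{proof}

\begin{proposition}\label{bil}
If $v,z\in\cZ$ and $u=\sum_kk^{-2}v_ke_k$, then $\|uz\|_{L^2L^2}\lesssim\|v\|_\cZ\|z\|_\cZ$.
\end{proposition}

\begin{proof}
We extend $u$ and $z$ as odd $2\ell$-periodic functions of $x$. Up to a constant, the coefficient of $e^{ipx}$ in $uz$ is
\[
\sum_{k,l\in\pm\mathbb K,\ k+l=p}k^{-2}a_k(t)b_l(t)e^{i(\omega_k+\omega_l)t},
\]
where $a_k=\pm e^{-i\omega_kt}v_{|k|}$ and $b_l=\pm e^{-i\omega_lt}z_{|l|}$. Let $\mu=\min(|k|,|l|)$. Bounding one factor in $L^\infty$ gives $\mu^{-2}\|a_kb_l\|_{L^2}+[a_kb_l]\lesssim\mathsf n_{|k|}(a_k)\mathsf n_{|l|}(b_l)$. By \eqref{besov} with $\gamma=\mu^{-4}$,
\[
\int(1+\mu^4|\tau|)^{4/5}\,|k^{-2}\widehat{a_kb_l}|^2\,d\tau\lesssim\mathsf n_{|k|}(a_k)^2\mathsf n_{|l|}(b_l)^2 .
\]
By the Plancherel identity, the Cauchy-Schwarz inequality in $k$, and the symmetry between $k$ and $l$, it is enough to show that
\begin{equation}\label{count}
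\sum_{k\in\pm\mathbb K,\ |k|\le|p-k|}\big(1+k^4|\lambda-\varphi(k)|\big)^{-4/5}\lesssim1,\qquad\varphi(k)=k^{-2}+(p-k)^{-2},
\end{equation}
uniformly in $p$ and $\lambda\in\R$. Let $K=2^i\pi/\ell$ with $i\geq0$. The real numbers $k$ such that $K\le|k|<2K$ and $|k|\le|p-k|$ form at most two intervals, on which
\[
\tfrac14K^{-2}\le\varphi\le2K^{-2},\qquad\varphi''\ge6(2K)^{-4}.
\]
By convexity, for $R\ge1$ these intervals contain $O(R^{1/2})$ lattice points with $|\lambda-\varphi(k)|\le RK^{-4}$. Summing over dyadic $R$, the block $K$ contributes $O(1)$ to \eqref{count}. If $\lambda\notin[K^{-2}/8,4K^{-2}]$, which holds for all but at most three blocks, then $|\lambda-\varphi|\gtrsim K^{-2}$ and the block contributes $O(K^{-3/5})$. This is summable.
\end{proof}

Solutions will be measured in the space $\cX$ defined by
\begin{align*}
\|u\|_{\mathcal W}&=\|u\|_{L^2L^2}+\|u\|_{L^\infty L^\infty}+\sup_{\|z\|_\cZ\le1}\|uz\|_{L^2L^2},\\
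\|v\|_{\mathcal V}&=\|v\|_{L^\infty L^2}+\sup_{\|u\|_{\mathcal W}\le1}\|uv\|_{L^2L^2},\\
\|u\|_\cX&=\|u\|_{\mathcal W}+\|\partial_xu\|_{L^4L^4}+\|\partial_x^2u\|_{\mathcal V}+\textstyle\sum_j\|u(\cdot,j)\|_{L^2}.
\end{align*}
For remainders and for sources we use respectively
\[
\cY=L^1L^\infty\cap L^2H^2,\qquad\|F\|_\cN=\|\partial_x^2F\|_{\cZ'}+\textstyle\sum_j\|\partial_xF(\cdot,j)\|_{L^1}.
\]
These norms and seminorms are invariant under time translations, so convolution in time with an integrable kernel is bounded for each of them. They do not increase under multiplication by the indicator of a time interval. Moreover $\cX\subset L^\infty H^2$ and $\|F\|_\cN\lesssim\|F\|_{L^1H^2}$.

\begin{lemma}\label{prod}
{\bf i.} The spaces $L^2H^2\cap L^\infty H^2$ and $L^2H^1\cap L^\infty H^3$ embed in $\cX$. If $u=\operatorname{Re}\sum_kk^{-2}v_ke_k$, then $\|u\|_\cX\lesssim\|v\|_\cZ$.\\
{\bf ii.} The norms of $u_1u_2$ in $L^1L^1$, $L^2H^2$, $L^\infty H^2$ and $\cX$, and those of its traces in $L^1(\R)$, are $\lesssim\|u_1\|_\cX\|u_2\|_\cX$.\\
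{\bf iii.} One has $\|u_1u_2u_3\|_\cN\lesssim\|u_1\|_\cX\|u_2\|_\cX\|u_3\|_\cX$ and $\|Yu\|_\cN\lesssim\|Y\|_\cY\|u\|_\cX$.
\end{lemma}

\begin{proof}
{\bf i.} The embeddings hold because $\mathcal W$ contains $L^2L^\infty\cap L^\infty L^\infty$, while $\mathcal V$ contains $L^2L^2\cap L^\infty L^2$ and $L^\infty L^\infty$. For the last claim, $\|u\|_{L^2L^2}^2\le\sum\gamma_k\|v_k\|_{L^2}^2$ and $u\in L^\infty H^2$, so Proposition \ref{bil} bounds $\|u\|_{\mathcal W}$. The definitions give $\|\partial_x^2u\|_{\mathcal V}\lesssim\|v\|_\cZ$. Since $u$ vanishes at the endpoints, $\int(\partial_xu)^4=-3\int u(\partial_xu)^2\partial_x^2u$, whence $\|\partial_xu\|_{L^4L^4}^2\le3\|u\,\partial_x^2u\|_{L^2L^2}$.

{\bf ii.} This follows from the Leibniz rule, the definition of $\mathcal V$, H\"older's inequality and the first point.

{\bf iii.} For $z\in\cZ$ we have
\begin{align*}
\iint|u_1u_2\,\partial_x^2u_3\,z|&\le\|u_1\partial_x^2u_3\|_{L^2L^2}\|u_2z\|_{L^2L^2},\\
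\iint|\partial_xu_1\,\partial_xu_2\,u_3z|&\le\|\partial_xu_1\|_{L^4L^4}\|\partial_xu_2\|_{L^4L^4}\|u_3z\|_{L^2L^2},\\
\iint|\partial_x^2Y\,uz|&\le\|Y\|_{L^2H^2}\|uz\|_{L^2L^2}.
\end{align*}
The terms $Y\partial_x^2u$ and $\partial_xY\partial_xu$ belong to $L^1L^2$; for the second one, the Gagliardo-Nirenberg inequality $\|\partial_xY\|_{L^4}^2\lesssim\|Y\|_{L^\infty}\|Y\|_{H^2}$ gives $\partial_xY\in L^{4/3}L^4$. At the endpoints, $\partial_xu$ and the $\partial_xu_i$ are bounded, $u$, the $u_i$ and $\partial_xY$ are in $L^2(\R)$, and $Y$ is in $L^1(\R)$.
\end{proof}

\subsection{The linear problem}\label{s33}

Let $\rho\in(0,1/4)$ be a small number, fixed in the proof below. Let $\chi_+$ be a real smooth function, supported in $|\tau-1|\le\rho$ and equal to $1$ near $\tau=1$, and let $\chi(\tau)=\chi_+(\tau)+\chi_+(-\tau)$. We write
\[
u^\sharp=\chi(D_t)u,\qquad u^\flat=u-u^\sharp,
\]
and we let $\mathsf k\in L^1(\R)$ be the function with Fourier transform $(\chi-1)/(1-\tau^2)$.

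Consider \eqref{lin} with given real sources $F\in C_c^\infty(\R;H^2)$ and $G_j\in C_c^\infty(\R)$. As in Proposition \ref{local}, this is a linear ODE in $\HH^2$. It has a unique solution that vanishes for $t$ near $-\infty$, which we call the causal solution. Set $\tilde G_j=G_j$ if $\alpha_j>0$ and $\tilde G_j=G_j+\dot G_j$ otherwise, and
\begin{align*}
\mathcal D(F,G)&=\|F\|_{L^1L^1\cap L^2H^2\cap L^\infty H^2}+\textstyle\sum_j\big(\|F(\cdot,j)\|_{L^1}+\|\tilde G_j\|_{L^1\cap L^\infty}\big),\\
\|U\|_*&=\|U\|_\cX+\|U\|_{L^\infty\HH^2\cap L^2\HH^0}+\|U^\flat\|_{L^2\HH^2}+\|\chi_+(D_t)\partial_x^2\zeta\|_\cZ .
\end{align*}

\begin{proposition}\label{linear}
The causal solution of \eqref{lin} satisfies
\[
\|U\|_*\lesssim\mathcal D(F,G)+\|F^\sharp\|_\cN,\qquad\|U^\flat-(\mathsf k*F,0)\|_\cY\lesssim\mathcal D(F,G).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the solution is tempered.} In the absence of sources,
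\begin{equation}\label{energy}
\frac12\frac d{dt}\int_0^\ell\big(|\partial_x\zeta|^2+|\partial_t\partial_x\zeta|^2+|\partial_t\zeta|^2\big)=-\operatorname{Re}\big[\partial_t\zeta\,\partial_t\bar q\big]_0^\ell=-\sum_j\alpha_j|\partial_tq(j)|^2 .
\end{equation}
Hence $\zeta$ grows at most linearly in $H^1$. So does $q$, by $\partial_xq=-\partial_t\zeta$ and the boundary condition at an endpoint where $\alpha_j>0$. We may therefore take the Fourier transform of \eqref{lin}.

For real $\tau\ne\pm1$ we obtain a regular system of two ODEs in $x$ with two boundary conditions, and this problem is uniquely solvable. Indeed, for $\tau\neq0$, \eqref{energy} shows that a solution of the homogeneous problem vanishes at an endpoint where $\alpha_j>0$, hence everywhere. For $\tau=0$ it is constant, and $\zeta=-\alpha_0q=\alpha_\ell q$ forces it to vanish. The solution operator is smooth in $\tau$, and $\hat U$ agrees with the pointwise solution on $\R\setminus\{\pm1\}$.

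\smallskip
\emph{Step 2: frequencies away from $\pm1$.} The function $y=\hat\zeta+\hat F/(1-\tau^2)$ satisfies
\[
\partial_x\hat q=-i\tau y+\frac{i\tau\hat F}{1-\tau^2},\qquad
\partial_xy=-\frac{i\tau\hat q}{1-\tau^2},\qquad
(y-n_j\alpha_j\hat q)(j)=\hat G_j+\frac{\hat F(j)}{1-\tau^2}.
\]
For large $|\tau|$, take $(i\tau y,\hat q)$ as unknowns and multiply the boundary condition by $i\tau$ if $\alpha_j=0$. With $F$, $F(\cdot,j)$ and $\tilde G_j$ as data, all the coefficients are then analytic in $1/\tau$. At $1/\tau=0$ the homogeneous problem is $\partial_x^2\hat q=\hat q$ with Dirichlet or Neumann conditions, and it has only the zero solution.

The operator that maps the data in $W^{s,p}\times\mathbb C^4$ to $(1-\chi)(y,\hat q)\in(W^{s+1,p})^2$ is thus smooth in $\tau\in\R$ and analytic at infinity. It is therefore the sum of a constant operator and of the Fourier transform of an integrable operator-valued kernel. We use this in $L^1_t$ with $(s,p)=(0,1)$, and in $L^2_t\cap L^\infty_t$ with $(s,p)=(2,2)$. This gives the second estimate of the proposition, as well as
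\begin{equation}\label{far}
\|U^\flat\|_{L^2\HH^2\cap L^\infty\HH^2}\lesssim\mathcal D(F,G).
\end{equation}

\smallskip
\emph{Step 3: the equation near $\tau=1$.} Let $0<|\tau-1|\le\rho$ and $\sigma=\tau^{-2}-1$. Eliminating $\hat q=i\tau\sigma\partial_x\hat\zeta+i\tau^{-1}\partial_x\hat F$, we get
\begin{equation}\label{sturm}
\sigma\partial_x^2\hat\zeta+\hat\zeta=-\tau^{-2}\partial_x^2\hat F,\qquad
\hat\zeta(j)=i\tau\sigma\alpha_jn_j\partial_x\hat\zeta(j)+B_j,
\end{equation}
with $B_j=\hat G_j+i\tau^{-1}\alpha_jn_j\partial_x\hat F(j)$. Let $w=\partial_x^2\hat\zeta$ and $\beta=(\hat\zeta(0),\hat\zeta(\ell))$. Let $E\beta$ be the affine function with boundary values $\beta$; the adjoint of $E$ is $E^*w=\sum_kk^{-1}w_k\nu_k$, with $\nu_k=\sqrt{2/\ell}\,(1,-\cos k\ell)$. Then
\[
\hat\zeta=E\beta-\sum_kk^{-2}w_ke_k,\qquad
\big(n_j\partial_x\hat\zeta(j)\big)_j=E^*w+\mathsf J\beta,\qquad
\mathsf J=\frac1\ell\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
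\]
Set $\alpha=\operatorname{diag}(\alpha_0,\alpha_\ell)$, $\mathsf C=(1-i\tau\sigma\alpha\mathsf J)^{-1}$ and $\mathsf M=\tau\mathsf C\alpha=\alpha+O(\rho)$. Then \eqref{sturm} becomes
\begin{equation}\label{beta}
\beta=i\sigma\mathsf ME^*w+\mathsf CB,\qquad\mathsf Aw=f:=-\tau^{-2}\partial_x^2\hat F-E\mathsf CB,
\end{equation}
where $(\mathsf Aw)_k=(\sigma-k^{-2})w_k+i\sigma k^{-1}\nu_k\cdot\mathsf ME^*w$. We compare $\mathsf A$ with the diagonal operator
\[
(\mathsf A_0w)_k=\vartheta(\tau)(\omega_k-\tau+i\gamma_k)w_k,\qquad\vartheta(\tau)=(1+\tau)/\tau^2 .
\]

\begin{lemma}\label{res}
If $\rho$ is small enough, then for $0<|\tau-1|\le\rho$ and $w\in\ell^2(\mathbb K)$,
\[
\|(d/m)w\|_{\ell^2}\lesssim\|m^{-1}\mathsf Aw\|_{\ell^2},\qquad\|m^{-1}(\mathsf A-\mathsf A_0)w\|_{\ell^2}\lesssim\|mw\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}[Proof of the lemma]
Since $2(\omega_k-\tau)=\sigma-k^{-2}+O(\sigma^2)$ and $\sigma^2\le4\gamma_k+2|\sigma||\sigma-k^{-2}|$, we have $d_k\approx\gamma_k+|\sigma-k^{-2}|$. Let $K=|\sigma|^{-1/2}$, which is large, and let $k_*$ be an element of $\mathbb K$ closest to $K$. For $k\ne k_*$ we have $|\sigma-k^{-2}|\ge|K^{-2}-k^{-2}|\gtrsim\gamma_k$, and so $d_k\approx|\sigma-k^{-2}|$.

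Let $\theta_k=|\sigma|^{1/2}/(km_k)$. Then $\theta_{k_*}\lesssim1$, while for $k\ne k_*$
\[
\theta_k^2=K^{-2}k^{-6/5}d_k^{-4/5}\lesssim
\begin{cases}
K^{-2}k^{2/5}&\text{if }k\le K/2,\\
K^{-4/5}|k-K|^{-4/5}&\text{if }K/2<k<2K,\\
K^{-2/5}k^{-6/5}&\text{if }k\ge2K.
\end{cases}
\]
Thus $\sum_{k\ne k_*}\theta_k^2\lesssim K^{-3/5}$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{trace}
|\sigma|^{1/2}|E^*w|\lesssim\|mw\|_{\ell^2},\qquad
|\sigma|^{1/2}|E^*w-k_*^{-1}w_{k_*}\nu_{k_*}|\lesssim K^{-3/10}\|mw\|_{\ell^2}.
\end{equation}
For $k\ne k_*$ we deduce that
\[
(d_k/m_k)|w_k|\lesssim|(\mathsf Aw)_k|/m_k+\theta_k\|mw\|_{\ell^2}.
\]
The diagonal entry of $\mathsf A$ of index $k_*$ is $\sigma-k_*^{-2}+i\sigma k_*^{-2}\big(\frac2\ell(\alpha_0+\alpha_\ell)+O(\rho)\big)$. Its modulus is $\gtrsim d_{k_*}$, because $|\sigma|k_*^{-2}\approx\gamma_{k_*}$ and $\alpha_0+\alpha_\ell>0$. The last inequality therefore holds for $k=k_*$ too, with $K^{-3/10}$ in place of $\theta_k$. Summing over $k$,
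\[
\|(d/m)w\|_{\ell^2}\lesssim\|m^{-1}\mathsf Aw\|_{\ell^2}+K^{-3/10}\|mw\|_{\ell^2},
\]
and the last term can be absorbed since $m\le d/m$.

For the second estimate, the term containing $E^*w$ is handled by \eqref{trace}. Since $|\tau-1|\le d_k+k^{-2}$ and $d_k\lesssim1$, the remaining diagonal term is
\[
(\vartheta/2-1)k^{-2}-i\vartheta\gamma_k=O(d_k\gamma_k^{1/2}+\gamma_k)=O(m_k^2).\qedhere
\]
\end{proof}

\emph{Step 4: estimate of $U^\sharp$.} Let $R=\mathcal D(F,G)+\|F^\sharp\|_\cN$, and split the pointwise solution as $w=w^0+w^1$ with $w^0=\mathsf A_0^{-1}f$. The inverse Fourier transform of $\chi_+f/\vartheta$ is obtained from $\partial_x^2F^\sharp$, $\partial_xF^\sharp(\cdot,j)$ and $G_j$ by convolution in time with Schwartz functions, so it is $O(R)$ in $\cZ'$. By Lemma \ref{Zlem}.ii, the inverse transform of $\chi_+w^0$ is $O(R)$ in $\cZ$. Since $\mathsf Aw^1=(\mathsf A_0-\mathsf A)w^0$, Lemma \ref{res} gives $\|(d/m)w^1\|_{\ell^2}\lesssim\|mw^0\|_{\ell^2}$. By Lemma \ref{Zlem}.i, the inverse transform of $\chi_+w$ is thus $O(R)$ in $\cZ$. By \eqref{beta} and \eqref{trace}, we also have $\|\chi_+\beta\|_{L^2}\lesssim R$.

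In particular, the pointwise solution is square integrable near $\tau=1$ with values in $H^2$. It differs there from the distribution $\hat\zeta$ by a finite sum $\sum_{i\le p}\delta^{(i)}(\tau-1)\zeta_i(x)$, which is annihilated by $\sigma\partial_x^2+1$. As $\sigma$ vanishes at $\tau=1$, the coefficient of $\delta^{(p)}$ gives $\zeta_p=0$, and by induction the sum is zero.

Lemma \ref{prod}.i now shows that $\zeta^\sharp=2\operatorname{Re}\chi_+(D_t)\zeta$ is $O(R)$ in $\cX$. The same holds for $\partial_xq^\sharp=-\partial_t\zeta^\sharp$, because the time spectrum is bounded. Using the boundary condition at an endpoint where $\alpha_j>0$, we find that $q^\sharp$ is $O(R)$ in $L^2H^1\cap L^\infty H^3\subset\cX$. Together with \eqref{far}, this gives $\|U\|_*\lesssim R$.
\end{proof}

\subsection{The nonlinear problem}\label{s34}

\begin{theorem}\label{global}
Under Assumption \ref{A2}, there exist $\varepsilon_0,C>0$, independent of the boundary data, with the following property. If $n\ge2$, $U^{\rm in}\in\cM_0^n$ and
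\[
\varepsilon:=\|U^{\rm in}\|_{\HH^2}+\|g_0\|_{W^{2,1}(\R^+)}+\|g_\ell\|_{W^{2,1}(\R^+)}\le\varepsilon_0,
\]
then the solution of \eqref{BA}--\eqref{BC} is global, $U\in C^\infty(\R^+;\HH^n)$, and
\[
\sup_{t\ge0}\|U(t)\|_{\HH^2}^2+\int_0^\infty\|U(t)\|_{\HH^0}^2\,dt\le C\varepsilon^2,\qquad\lim_{t\to\infty}\|U(t)\|_{\HH^2}=0 .
\]
In particular, the difference of any two such solutions tends to zero in $\HH^2$.
\end{theorem}

\begin{proof}
\emph{Step 1: truncation.} As long as $U$ is small in $\HH^2$, the ODE of Proposition \ref{local} gives
\begin{equation}\label{ode}
\|\dot U\|_{\HH^2}\lesssim\|U\|_{\HH^2}+\textstyle\sum_j(|\dot g_j|+|\ddot g_j|).
\end{equation}
Hence, if $\varepsilon$ and $\|U(T)\|_{\HH^2}$ are small, then
\begin{equation}\label{short}
T^*>T+2\qquad\text{and}\qquad\sup_{[T,T+2]}\|U\|_{\HH^2}\lesssim\|U(T)\|_{\HH^2}+\varepsilon .
\end{equation}
Let $\eta$ be a smooth function equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Write $U=(-\partial_x\phi,\partial_t\phi)$ with $\phi(0,0)=0$. Then $\tilde U=(-\partial_x(\eta\phi),\partial_t(\eta\phi))$ solves \eqref{lin} with the sources
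\[
\eta N(U)-\int_0^x(1-\partial_x^2)(2\dot\eta\,\partial_t\phi+\ddot\eta\phi),\qquad\eta G_j-n_j\alpha_j\dot\eta\,\phi(\cdot,j),
\]
where $G_j$ is given by \eqref{src}. For $1\le T<T^*-1$, let $(F^T,G^T)$ be these sources multiplied by $\eta(T+1-t)$. Let $U^T$ be the corresponding causal solution, and $A(T)=\|U^T\|_*$. Then $U^T=\tilde U$ for $t\le T$. By Proposition \ref{linear} and \eqref{short}, $A$ is continuous and $A(1)\lesssim\varepsilon$.

\smallskip
\emph{Step 2: the a priori estimate.} We claim that $A\lesssim\varepsilon+A^2$ as long as $A=A(T)$ is smaller than some constant. In this step we write $U$ for $U^T$, and $\mathbf 1$ for the indicator of $[1,T]$. By \eqref{short},
\[
F^T=\mathbf 1N(U)+F^{\rm e},\qquad\|F^{\rm e}\|_{L^1H^2\cap L^\infty H^2}\lesssim\varepsilon+A^2,
\]
where $F^{\rm e}$ is supported in $[0,1]\cup[T,T+1]$. Since $\cX$ is an algebra, a geometric series gives $\|q/(1+\zeta)\|_\cX\lesssim A$. Thus $N(U)$ is a sum of two products of two functions that are $O(A)$ in $\cX$. Lemma \ref{prod}.ii and \eqref{src} then give
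\[
\mathcal D(F^T,G^T)\lesssim\varepsilon+A^2 .
\]
By Proposition \ref{linear}, it remains to bound $(\mathbf 1N(U))^\sharp$ in $\cN$. With $\mathcal Q(U_1,U_2)=\frac12\zeta_1\zeta_2+q_1q_2$, we have
\[
N(U)=\mathcal Q(U^\sharp,U^\sharp)+\mathcal Q(U^\flat,U+U^\sharp)-\zeta\,q\,\frac q{1+\zeta}.
\]
The third term is $O(A^3)$ in $\cN$, by Lemma \ref{prod}.iii.

For the second term, Proposition \ref{linear} gives $U^\flat=(\mathsf k*(\mathbf 1N(U)),0)+Y$ with $\|Y\|_\cY\lesssim\varepsilon+A^2$. The convolution is an integrable superposition of time translates of products of two elements of $\cX$. By Lemma \ref{prod}.iii, the second term is $O(A^3+A\varepsilon)$ in $\cN$.

The time spectrum of the first term lies within $2\rho$ of $\{0,\pm2\}$, where $\chi$ vanishes. Hence
\[
\big(\mathbf 1\mathcal Q(U^\sharp,U^\sharp)\big)^\sharp=[\chi(D_t),\mathbf 1]\,\mathcal Q(U^\sharp,U^\sharp).
\]
The kernel of $\chi(D_t)$ is a Schwartz function, so the $H^2$ norm of this commutator at time $t$ is $\lesssim A^2(\langle t-1\rangle^{-2}+\langle t-T\rangle^{-2})$. It is therefore $O(A^2)$ in $L^1H^2$, and the claim is proved.

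By continuity, $A(T)\lesssim\varepsilon$ for all $T<T^*-1$ if $\varepsilon_0$ is small. Then \eqref{short} gives $T^*=\infty$, and the bound of the theorem follows.

\smallskip
\emph{Step 3: convergence.} As $T\to\infty$, $\chi_+(D_t)U^T(t)$ converges to $\chi_+(D_t)\tilde U(t)$ in $\HH^2$ for every $t$. By Fatou's lemma,
\[
\tilde U^\flat\in L^2\HH^2\qquad\text{and}\qquad\sum_k\sup_t|(\partial_x^2\tilde\zeta^\sharp)_k(t)|^2<\infty .
\]
By \eqref{ode}, $\tilde U$ and $\tilde U^\flat$ are uniformly continuous with values in $\HH^2$. Their square integrability then implies that $\tilde U\to0$ in $\HH^0$ and $\tilde U^\flat\to0$ in $\HH^2$. So $\tilde\zeta^\sharp\to0$ in $L^2$, and since $\partial_x^2\tilde\zeta^\sharp$ stays in a compact subset of $L^2$, the convergence holds in $H^2$. Finally, $\partial_x\tilde q^\sharp=-\partial_t\tilde\zeta^\sharp$ is the convolution of $\tilde\zeta^\sharp$ with a Schwartz function, so $\tilde q^\sharp\to0$ in $H^3$.
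\end{proof}

\section{Obstructions to asymptotic stability}\label{sec4}

The estimates of this section take place near one interior point, and do not involve the boundary conditions. We treat the linearized system in \S\ref{s41}. A high frequency filter is introduced in \S\ref{s42}. It is applied to the nonlinear system with topography in \S\ref{s43}, and to periodic forcing in \S\ref{s44}. Auxiliary notations are independent of those of Section \ref{sec3}.

\subsection{The linearized system with topography}\label{s41}

\begin{proposition}\label{lintopo}
Let $I\subset(0,\ell)$ be a compact interval of positive length on which $b'$ does not vanish, and let $n\ge1$. For a residual set of $\zeta^{\rm in}\in H^n_0(I)$, no solution $U\in C^1(\R^+;\HH^1)$ of
\[
\partial_t\zeta+\partial_xq=0,\qquad L\partial_tq+\g\partial_x\zeta=0,\qquad U(0)=(\zeta^{\rm in},0),
\]
tends to zero in $\HH^0$, whatever its boundary values.
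\end{proposition}

\begin{proof}
Let $\mathcal P=L\partial_t^2-\g\partial_x^2=V\partial_t^2-\frac13\partial_xh_b(\partial_t^2+\Omega^2)\partial_x$. If $a$ is smooth and supported in $I$, and $p\ge0$ is an integer, then
\[
e^{-i\Omega t}\mathcal P\big(e^{i\Omega t}t^{-1-p}a\big)=-\tfrac{2i}3\,p\,h_b\Omega(\Omega')^2a\,t^{-p}+\dots,
\]
where the dots are a finite sum of lower integer powers of $t$ with smooth coefficients supported in $I$. Starting from any such $a_0\ne0$, we can therefore choose $a_1,\dots,a_{n+1}$ successively so that
\[
\phi=e^{i\Omega t}\sum_{p=0}^{n+1}t^{-1-p}a_p\qquad\text{satisfies}\qquad\mathcal P\phi=O(t^{-n-2})\quad(t\ge1).
\]
For $K\ge1$, let $W_K(t)=\int\big(\g\zeta(t)\,\partial_x\phi(t+K)-q(t)L\partial_t\phi(t+K)\big)dx$. Then $\dot W_K=-\int q(t)\,\mathcal P\phi(t+K)$. Also $|W_K|\lesssim\|U\|_{\HH^0}$, because $\phi$ and $\partial_t\phi$ are bounded in $H^1$. If $U\to0$ in $\HH^0$, it follows that $K^{n+1}W_K(0)$ is bounded. On the other hand, testing with the real and imaginary parts of $\Omega'\bar a_0e^{-i\Omega K}$ shows that the functional $\zeta^{\rm in}\mapsto W_K(0)$ has norm $\gtrsim K^{-n}$ on $H_0^n(I)$ for large $K$. The Banach-Steinhaus theorem gives the result.
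\end{proof}

\subsection{A high frequency filter}\label{s42}

Fix $x_0\in(0,\ell)$ and an even integer $m\ge4$. For small $r>0$, we stretch the interval $I=\{|x-x_0|<\pi r/2\}$ onto $\R$ by setting
\[
x=x_0+r^2\varphi(s),\qquad\varphi(s)=\frac{\arctan(rs)}r,\qquad w=\varphi'=\frac1{1+r^2s^2}.
\]
Thus $\partial_s=r^2w\,\partial_x$. We write $\|f\|^2=\int_\R w|f|^2ds$ and $\|f\|_m=\sum_{i\le m}\|\partial_s^if\|$. For $0<\kappa\le1$, we define
\[
\psi(\eta)=1-e^{-\eta^m},\qquad\Pi=\psi(\kappa D_s),\qquad S=1-\Pi,\qquad|f|_\kappa=\|\Pi f\|+\kappa^m\|f\| .
\]
The operator $\Pi$ annihilates constants. It factors as $\Pi=\kappa^mJ\partial_s^m$, where $J$ has the symbol $\psi(\kappa\eta)/(i\kappa\eta)^m$. The last point of the next lemma is a weighted commutator estimate of Kato-Ponce type.

\begin{lemma}\label{filter}
Let $f$ and $a$ be real Lipschitz functions of $x\in I$. The following estimates hold uniformly in $r$ and $\kappa$.\\
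{\bf i.} $|f|_\kappa\approx\|\Pi f\|+\kappa^m\|Sf\|_m\approx\inf_{f=f_0+f_1}\big(\|f_0\|+\kappa^m\|f_1\|_m\big)$. This holds whenever $\|f\|<\infty$.\\
{\bf ii.} $|wf|_\kappa\lesssim|f|_\kappa$ and $|f|_\kappa\lesssim|\partial_sf|_\kappa+\kappa^m\|f\|$. If $\Phi$ is smooth with $\Phi(0)=0$ and $D\Phi(0)=0$, and $f$ is vector-valued and small in $L^\infty$, then $|\Phi(f)|_\kappa\lesssim\|f\|_{L^\infty}|f|_\kappa$.\\
{\bf iii.} $\|w^{-1}[\Pi,w]f\|\lesssim r|f|_\kappa$ and $\int\Pi f\,[\Pi,\varphi]\partial_sf\,ds\ge-Cr|f|_\kappa^2$.\\
{\bf iv.} If $|\partial_sa|\le Aw$ and $|\partial_sf|\le Bw$, then $\|w^{-1}[\Pi,a]\partial_sf\|\lesssim A|f|_\kappa+B|a|_\kappa$.
\end{lemma}

\begin{proof}
We have $w(s')\le2\langle s-s'\rangle^2w(s)$ and $|\partial_s^iw|\lesssim r^iw$. Call a family of measures \emph{tame} if each of its absolute moments is bounded uniformly in $\kappa$. Convolution with a tame measure is bounded on $L^2$ and on $L^\infty$, weighted by any power of $w$. The kernels of $\Pi$, $S$ and $J$ are tame.

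{\bf i.} The function $\eta^me^{-\eta^m}/\psi(\eta)$ is in the Schwartz class, so $\kappa^m\|\partial_s^mSf\|\lesssim\|\Pi f\|$. Interpolation on unit intervals gives $\kappa^m\|Sf\|_m\lesssim|f|_\kappa$. Conversely, $|f_0|_\kappa\lesssim\|f_0\|$ and $|f_1|_\kappa\lesssim\kappa^m\|f_1\|_m$.

{\bf ii.} The first bound follows from the first point. For the second, write $\Pi=\Pi_1\partial_s$ with $\Pi_1=\kappa^mJ\partial_s^{m-1}$. The kernel of $\Pi_1$ is the primitive of that of $\Pi$ and is tame, so the first point gives $\|\Pi_1\partial_sf\|\lesssim|\partial_sf|_\kappa$. For the third, $\|\Phi(f)-\Phi(Sf)\|\lesssim\|f\|_{L^\infty}\|\Pi f\|$, and Moser's inequality on unit intervals gives $\|\Phi(Sf)\|_m\lesssim\|f\|_{L^\infty}\|Sf\|_m$.

{\bf iii.} Let $k_0$ be the kernel of $\Pi$, $k_1=sk_0$ and $k_2=-k_1'$. Their symbols are $\psi(\kappa\eta)$, $i\kappa\psi'(\kappa\eta)$ and $\kappa\eta\psi'(\kappa\eta)$. Each $k_p$ is tame, and is also $\kappa^m$ times a derivative of order at most $m$ of a tame measure. Suppose that $|\partial_{s'}^ic(s,s')|\lesssim rw(s)\langle s-s'\rangle^3$ for all $i$, and let $\mathsf Tf(s)=w(s)^{-1}\int k_p(s-s')c(s,s')f(s')ds'$. Then $\|\mathsf Tf\|\lesssim r\|f\|$ and, after integrating by parts, $\|\mathsf Tf\|\lesssim r\kappa^m\|f\|_m$. Hence $\|\mathsf Tf\|\lesssim r|f|_\kappa$. The choice $c=w(s')-w(s)$ gives the first bound.

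Next, $\varphi(s')-\varphi(s)=(s'-s)(w(s)+c(s,s'))$ for another function $c$ of this kind. An integration by parts gives
\[
[\Pi,\varphi]\partial_sf=w\,(k_2*f)+\int\big(k_2(s-s')c+k_1(s-s')\partial_{s'}c\big)f(s')\,ds' .
\]
The integral contributes $O(r|f|_\kappa^2)$. Moreover $k_2*f=\mu(\kappa D_s)\Pi f$, where $\mu=\eta\psi'/\psi$ is a nonnegative Schwartz function. We conclude from the positivity of $\mu(\kappa D_s)$ on $L^2$ and from $\|[w^{1/2},\mu(\kappa D_s)]\Pi f\|_{L^2}\lesssim r\|\Pi f\|$.

{\bf iv.} The kernels of $\Theta=S$ and $\Theta=J$ are of the form $\kappa^{-1}\theta(s/\kappa)$, with $\theta$ and $\theta'$ rapidly decreasing. One integration by parts gives the Friedrichs estimate
\begin{equation}\label{fried}
\|w^{-1}[\Theta,a]\partial_su\|\lesssim A\|u\| .
\end{equation}
Let $(f_0,f_1)=(\Pi f,Sf)$ and $(a_0,a_1)=(\Pi a,Sa)$, so that $|\partial_sf_1|\lesssim Bw$ and $|\partial_sa_1|\lesssim Aw$. Then
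\[
[\Pi,a]\partial_sf=-[S,a]\partial_sf_0-[S,a_0]\partial_sf_1+\kappa^m[J,a_1]\partial_s^{m+1}f_1+\kappa^mJ[\partial_s^m,a_1]\partial_sf_1 .
\]
We divide by $w$ and estimate each term. The first and third are $O(A|f|_\kappa)$ by \eqref{fried}, and the second is $O(B\|a_0\|)$. The fourth involves the products $\partial_s^i(\partial_sa_1)\,\partial_s^{m-1-i}(\partial_sf_1)$, $0\le i<m$. By the Gagliardo-Nirenberg product inequality on unit intervals, it is $\lesssim\kappa^m(A\|f_1\|_m+B\|a_1\|_m)$. The first point ends the proof.
\end{proof}

\subsection{The nonlinear system with topography}\label{s43}

\begin{theorem}\label{topo}
Assume that $b$ is not constant and let $n\ge2$. There exists $r>0$ such that, for all boundary conditions and boundary data satisfying Assumption \ref{A1}, the set of $U^{\rm in}\in\cM_0^n$ for which
\[
T^*=\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\|U(t)\|_{W^{1,\infty}\times W^{1,\infty}}<r
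\]
is meagre in $\cM_0^n$.
\end{theorem}

\begin{proof}
Choose $x_0$ with $b'(x_0)\ne0$. After a reflection of the interval we may assume that $\beta:=(\Omega^2)'(x_0)>0$. Let $\Omega_0=\Omega(x_0)$ and $m=2n+4$. In the first three steps, $U$ is a solution with $\|U(t)\|_{W^{1,\infty}\times W^{1,\infty}}\le r$ for all $t\ge T$. Until $r$ is fixed, constants do not depend on it.

\smallskip
\emph{Step 1: local form of the equations.} Set
\[
y=\frac{h_b\zeta}3,\quad Q=\int_{x_0}^xVq,\quad Z=\int_{x_0}^x\frac{h_b'}{h_b^2}N,\quad p=\partial_ty+Q,\quad F(x,y,q)=\Omega^2y+\frac N{h_b}.
\]
Since $\partial_ty=-h_b\partial_xq/3$, the functions $y$ and $p$ depend linearly on the state $U(t)$. Equation \eqref{mom} says that $\partial_x(\partial_tp+F+Z)=0$. The functions $v=\Pi y$ and $u=\Pi p$ therefore satisfy
\begin{equation}\label{uv}
\partial_tv=u-\Pi Q,\qquad\partial_tu=-\Pi(F+Z).
\end{equation}
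Let $f=(x-x_0,y,q,\partial_ty)$, which is $O(r)$, and let $\cE=\|u\|+\|v\|+\kappa^m/r$. Each of $\partial_sq$, $\partial_sQ$, $\partial_sZ$ is the product of $r^2w$ with a smooth function of $f$ that vanishes at $0$. Lemma \ref{filter}.ii gives $|(q,Q,Z)|_\kappa\lesssim r^2|f|_\kappa+\kappa^m$. Since $|x-x_0|_\kappa\lesssim\kappa^m$ and $\partial_ty=p-Q$, we deduce for small $r$ that
\begin{equation}\label{small}
|f|_\kappa\lesssim\cE,\qquad|(q,Q,Z)|_\kappa+|\Phi(f)|_\kappa\lesssim r\cE .
\end{equation}
Here and below, $\Phi$ stands for a smooth function with $\Phi(0)=0$ and $D\Phi(0)=0$.

\smallskip
\emph{Step 2: virial estimates.} Let $M_1=r^{-2}\int u\,\partial_sv\,ds$ and $M_2=\int wuv\,ds$. As $F=\Omega_0^2y+\Phi(f)$, \eqref{uv} and \eqref{small} give
\begin{equation}\label{M2}
\dot M_2=\|u\|^2-\Omega_0^2\|v\|^2+O(r\cE^2).
\end{equation}
The functions $u,v$ and their first derivatives in $s$ are $O(w)$ at infinity, so we may integrate by parts:
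\[
\dot M_1=r^{-2}\int v\,\Pi\partial_s(F+Z)\,ds-\int u\,\Pi(wVq)\,ds .
\]
The last integral is $O(r\cE^2)$ by Lemma \ref{filter}.iii and \eqref{small}, because $Vq=V(x_0)q+\Phi(f)$. With $a=\partial_yF$, the chain rule gives
\[
\partial_s(F+Z)=a\,\partial_sy+r^2w\big(\beta y+\Phi(f)\big).
\]
In the same way, the second term contributes $\beta\|v\|^2+O(r\cE^2)$ to $\dot M_1$.

For the first term, write $a=\Omega_0^2+\beta r^2\varphi+\tilde a$. Then $\tilde a$ is a smooth function of $(x-x_0,y,q)$ that vanishes at $0$ and has no linear term in $x-x_0$. The Lipschitz bound on $U$ gives $|\partial_s\tilde a|+|\partial_sy|\lesssim r^3w$, and \eqref{small} gives $|\tilde a|_\kappa\lesssim\cE$. By Lemma \ref{filter}.iii and iv,
\begin{align*}
r^{-2}\int v\,\Pi(a\partial_sy)&=-\frac1{2r^2}\int\partial_sa\,v^2+\beta\int v\,[\Pi,\varphi]\partial_sy+r^{-2}\int v\,[\Pi,\tilde a]\partial_sy\\
&\ge-\frac\beta2\|v\|^2-Cr\cE^2 .
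\end{align*}
Hence $\dot M_1\ge\frac\beta2\|v\|^2-Cr\cE^2$. Let $M_\kappa=M_1+\frac\beta{4\Omega_0^2}M_2$. Using \eqref{M2} and fixing $r$ small enough, we obtain
\begin{equation}\label{vir}
\dot M_\kappa\ge c\big(\|u\|^2+\|v\|^2\big)-C\kappa^{2m},\qquad|M_\kappa|\le C\big(\|u\|+\|v\|\big),
\end{equation}
where the second bound comes from $|\partial_sv|\lesssim w$ and $|v|\lesssim1$. The constants $c,C>0$ now depend on $r$, but not on $\kappa$, $T$ or $U$.

\smallskip
\emph{Step 3: a constraint on $U(T)$.} By \eqref{vir}, $\dot M_\kappa\ge c'M_\kappa^2-C\kappa^{2m}$ on $[T,\infty)$, with $c'>0$. Since $M_\kappa$ does not blow up in finite time, it follows that, with $C'=\sqrt{C/c'}$,
\begin{equation}\label{constraint}
M_\kappa(U(T))\le C'\kappa^m\qquad\text{for all }\kappa\in(0,1].
\end{equation}

\smallskip
\emph{Step 4: few states satisfy the constraint.} Each $M_\kappa$ is a continuous quadratic form on $\HH^n$, so \eqref{constraint} defines a closed subset $\Sigma_T$ of $\cM_T^n$. We show that its interior is empty. The states $U_0\in\cM_T^n$ that are smooth on $\bar I$ are dense. For such a state, $\Pi=\kappa^mJ\partial_s^m$ gives $|u|+|v|+|\partial_sv|\lesssim\kappa^mw$, hence $M_\kappa(U_0)=O(\kappa^{2m})$.

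Fix a real $\theta\in C_c^\infty(\R)\setminus\{0\}$. For $A,B\in\mathbb C$, let $U_\kappa$ be the state defined by
\begin{equation}\label{test}
y=\kappa^{n+1}\theta(s)\operatorname{Re}(Ae^{is/\kappa}),\qquad
q=-\frac{3r^2w}{h_b}\kappa^{n+2}\theta(s)\operatorname{Im}(Be^{is/\kappa}).
\end{equation}
It is supported in $I$ and is $O(\kappa)$ in $\HH^n$. For this state, $p=\kappa^{n+1}\theta\operatorname{Re}(Be^{is/\kappa})+O(\kappa^{n+2})$ in $L^\infty$. Moreover $\Pi(\theta e^{is/\kappa})=\psi(1)\theta e^{is/\kappa}+O(\kappa)$ in $L^1\cap L^\infty$. With $A=-i$ and $B=1$, we find
\[
M_\kappa(U_\kappa)=\kappa^{2n+1}\Big(\frac{\psi(1)^2}{2r^2}\int\theta^2+o(1)\Big).
\]
By the parallelogram law, $M_\kappa(U_0\pm U_\kappa)\ge M_\kappa(U_0)+M_\kappa(U_\kappa)$ for one choice of sign. For small $\kappa$, the state $U_0\pm U_\kappa$ belongs to $\cM_T^n$ and violates \eqref{constraint}, because $m>2n+1$.

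Thus $\Sigma_T$ is nowhere dense. By Proposition \ref{local}, so is its preimage in $\cM_0^n$ under the flow. The set in the theorem is contained in the union of these preimages over $T\in\mathbb N$.
\end{proof}

Say that the rest state is asymptotically stable in $\HH^2$ if it is Lyapunov stable and attracts a neighbourhood of itself in $\cM_0^2$. Since $\HH^2\subset W^{1,\infty}\times W^{1,\infty}$, Theorems \ref{global} and \ref{topo} give a complete criterion.

\begin{corollary}
Impose the incoming Riemann invariants of Example \ref{riem}, with $g_0=g_\ell=0$. The rest state of \eqref{BA} is asymptotically stable in $\HH^2$ if and only if $b$ is constant.
\end{corollary}

\subsection{Periodic boundary data}\label{s44}

The integrability of the boundary data in Theorem \ref{global} cannot be replaced by smallness in $C^k(\R^+)$, for any $k$. We use the units of \S\ref{s31}.

\begin{theorem}\label{periodic}
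Let $b=0$. For every small $\epsilon>0$, \eqref{BA} has a smooth solution $\bar U$, of period $\pi$ in time and of size $O(\epsilon)$ in each $C^k$ norm, with the following property. Let the $\xi_j$ satisfy Assumption \ref{A1}, with $\bar U(\R,j)\subset\mathcal U_j$ and $g_j=\xi_j(\bar U(\cdot,j))$. For every $n\ge1$, there exists $r>0$ such that the set of $U^{\rm in}\in\cM_0^n$ for which
\[
T^*=\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\|U(t)-\bar U(t)\|_{L^\infty\times W^{1,\infty}}<r
\]
is meagre in $\cM^n_0$.
\end{theorem}

\begin{proof}
Let $H^k_\pi$ be the Sobolev spaces of $\pi$-periodic functions of $t$. The operator $1+\partial_t^2:H^2_\pi\to H^0_\pi$ is invertible. By the implicit function theorem, the equation $\partial_t^2\zeta+\zeta+N(\zeta,q)=P$ defines $\zeta\in H^2_\pi$ as a smooth function of small $(q,P)\in H^1_\pi\times H^0_\pi$. The system then becomes the smooth ODE in $x$
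\[
\partial_xq=-\partial_t\zeta,\qquad\partial_xP=-\partial_tq,
\]
for which $0$ is an equilibrium. Fix $x_0\in(0,\ell)$. For small $\epsilon$, this ODE has a solution on $[0,\ell]$ with $\bar U(t,x_0)=(\epsilon\cos2t,0)$. The ODE commutes with time translations, and its datum depends smoothly on $\epsilon$ and on a time shift. Hence $\bar U$ is smooth in $(\epsilon,t,x)$, and it vanishes for $\epsilon=0$.

For small $\epsilon>0$, the Mathieu system $\dot v=u$, $\dot u=-(1+\epsilon\cos2t)v$ lies in the first instability interval: its Floquet multipliers are $-e^{\pm\pi\lambda}$ with $\lambda>0$ \cite{MW}. There are therefore two independent $2\pi$-periodic real linear forms $l_\pm(t)$ on $\R^2$ such that $\frac d{dt}l_\pm(v,u)=\pm\lambda l_\pm(v,u)$ along its solutions.

Fix $\epsilon$, take $m=2n+4$, and assume that $\|U-\bar U\|_{L^\infty\times W^{1,\infty}}\le r$ for $t\ge T$. Set
\[
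(y,e)=U-\bar U,\qquad Q=\int_{x_0}^xe,\qquad p=\partial_ty+Q,\qquad f=(x-x_0,y,e,\partial_ty).
\]
Then $\partial_x\big(\partial_tp+y+N(U)-N(\bar U)\big)=0$. Moreover $N(U)-N(\bar U)=\epsilon\cos(2t)y+\Phi(t,f)$, where $\Phi$ is smooth, periodic in $t$, and vanishes with its differential at $f=0$. Define $v,u,\cE$ as in the previous proof. The derivation of \eqref{small} did not use the bound on $\partial_x\zeta$, and it applies with $e$ in place of $q$ and with $Z=0$. In the norm $\|\cdot\|$, we obtain
\[
\partial_tv=u+O(r\cE),\qquad\partial_tu=-(1+\epsilon\cos2t)v+O(r\cE).
\]
For $r$ small, $M_\kappa=\|l_+(v,u)\|^2-\|l_-(v,u)\|^2$ thus satisfies \eqref{vir}; the second bound holds because $\|u\|$ and $\|v\|$ are bounded. Hence \eqref{constraint} holds for $U(T)-\bar U(T)$.

Now use the states \eqref{test}, with $3/h_b$ replaced by $1$, and with real $A,B$ such that $l_+(T)(A,B)=1$ and $l_-(T)(A,B)=0$. They satisfy $M_\kappa(U_\kappa)\gtrsim\kappa^{2n+2}$ for small $\kappa$. Since $m>2n+2$, Step 4 of the previous proof applies and gives the result.
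\end{proof}

\section{Conclusion and perspectives}\label{sec5}

The local solutions of \cite{LR} are global and forget their initial data when the bottom is flat, the boundary conditions are dissipative, the data are small and the forcing is integrable. Asymptotic stability in $\HH^2$ is destroyed by any variation of the bottom, and can be destroyed by an arbitrarily small persistent forcing. Both obstructions come from short waves in the interior, so they cannot be removed by another choice of the $\xi_j$. They do not contradict the simulations of \cite{LR}, which measure an $L^2$ error over a finite time for particular smooth data.

Several questions are not settled here. Over a non-flat bottom, Theorem \ref{topo} does not say whether generic small solutions break down or exist globally. Nor does it exclude their convergence in the energy norm, which we have ruled out only for the linearized system. Over a flat bottom, we do not know whether Theorem \ref{global} holds for large data or for data that are small only in $\HH^1$, and we have not treated an endpoint at which the discharge alone is imposed.

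\end{document}
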